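\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{defi}{Definition}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\fat}{fat}
\DeclareMathOperator{\sign}{sign}
\newcommand{\F}{\mathcal F}
\newcommand{\Net}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Risk}{\mathcal R}

\title{Minimax Nonparametric Regression under Targeted Poisoning Attack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study regression when an attacker first sees the query point and then rewrites $q$ of the $N$ training samples. The function class is an arbitrary bounded class, with fat-shattering dimension $d(\gamma)$, and the covariate distribution is unknown and unrestricted. We show that the minimax squared error is $\sup_\gamma\min\{\gamma^2,d(\gamma)(1+q\gamma)/N\}$, up to logarithmic factors and, for nonconvex classes, an additive $q/N$. At accuracy $\gamma$, the attack therefore divides the sample size by $1+q\gamma$. For attacks on labels, a corrected estimator removes the logarithms from the cost of the attack. It contributes $O(q\,d(c\gamma)/(N\gamma))$ to the probability of an error larger than $\gamma$, and a matching lower bound holds for every nondegenerate convex class. In particular, for convex classes with $d(\gamma)\asymp\gamma^{-p}$ and $p\ne1$, the minimax risk is of exact order $N^{-2/(2+p)}+(q/N)^{\min\{1,2/(1+p)\}}$.
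\end{abstract}

\section{Introduction}

Training data often come from sources that have a stake in particular predictions. A poisoning attack is \emph{targeted} if the attacker knows where the model will be evaluated and edits the training set in order to move the prediction there. A defense must then be accurate at most queries, although each query faces its own worst-case attack.

The theory of robust regression mostly concerns untargeted attacks, in which one corrupted dataset has to spoil the fit on average over queries. Chen, Gao and Ren \cite{CGR} developed a decision theory for Huber contamination. Zhao and Wan \cite{ZW} studied Lipschitz regression with $q$ corrupted labels, Moradi et al.\ \cite{MAM} studied smoothing splines, and Li and Neykov \cite{LN} treated star-shaped classes. The $\ell_2$ risk displayed in \cite[eq.~(2)]{ZW} is in fact a targeted risk, since the supremum over attacks stands inside the expectation over the query. The proofs there move the supremum outside, and we will see that the two risks have different polynomial rates. The $\ell_\infty$ bounds of \cite{ZW,MAM} do cover targeted attacks, but they rely on smoothness and on a design density bounded from below.

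For general classes, targeted attacks are understood in binary classification. Gao, Karbasi and Mahmoody \cite{GKM} showed that $o(N)$ corruptions can be tolerated. For VC dimension $d$, Hanneke et al.\ \cite{HKMMM} found the optimal error $\Theta(dq/N)$ for noiseless labels, and Chornomaz et al.\ \cite{CKMW} found the optimal agnostic excess error $\tilde\Theta(\sqrt{dq/N})$. To our knowledge, no such characterization was known for regression. The standard defense splits the data into order $q$ groups and lets them vote \cite{LF,GKM,HKMMM}. This reduces the sample size to $N/q$, which turns out to be polynomially wasteful for nonparametric classes.

This paper determines the limits of regression under targeted attack for arbitrary bounded classes. There are three contributions.

Firstly, we construct a deterministic estimator that tolerates the replacement of $q$ covariate--label pairs. For every accuracy $\gamma$ at once, it behaves like a clean estimator with $N/(1+q\gamma)$ samples, up to logarithmic factors (Theorem~\ref{thm:init}).

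Secondly, we prove a matching minimax lower bound that uses only attacks on labels (Theorem~\ref{thm:lower}). Together, these results express the minimax risk in terms of the fat-shattering dimension.

Finally, for attacks on labels, we propose a corrected estimator whose cost of attack is optimal up to constants (Theorem~\ref{thm:corr}). It gives exact rates for convex classes with polynomial fat-shattering dimension, apart from one borderline exponent (Corollary~\ref{cor:poly}). The main idea is to compute a denoised vector that no attack can move far in Euclidean norm, and to draw a new training set from it with probabilities that are quadratic in its entries.

\section{Preliminaries}

Let $\F$ be a class of measurable functions from a space $\mathcal X$ to $[-1,1]$. For measurability, assume that a countable subclass $\F_0$ is dense in $\F$ for pointwise convergence. The clean samples are
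\[
Y_i=\eta(X_i)+W_i,\qquad i=1,\dots,N,
\]
where $N\ge2$, $\eta\in\F$, the pairs $(X_i,W_i)$ are i.i.d., and $X_i\sim P$. Nothing is assumed about $P$. The query $X\sim P$ is independent of the samples.

The attacker knows $\eta$, the samples, the estimator and $X$. Its budget $q\in\{1,\dots,N\}$ is known to the learner. A \emph{label attack} changes at most $q$ labels, as in \cite{ZW}. A \emph{full attack} replaces at most $q$ pairs $(X_i,Y_i)$. Taking the supremum over attacks $\mathcal A$ of the given type, define
\begin{equation}\label{eq:risk}
\Err=\sup_{\mathcal A}|\hat\eta(X)-\eta(X)|,\qquad \Risk[\hat\eta]=\E[\Err^2].
\end{equation}
Outer probabilities are used if $\Err$ is not measurable. We write $\Risk^*=\inf_{\hat\eta}\sup_{P,\eta}\Risk[\hat\eta]$ for the minimax risk under label attacks and independent $N(0,\sigma^2)$ noise. Throughout, $n=N+1$, and $\clip_R$ is the projection onto $[-R,R]$. Given points $x_1,\dots,x_n$, a function is identified with its vector of values.

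\begin{defi}
(a) Points $x_1,\dots,x_k$ are $\gamma$-shattered if there are $\theta_1,\dots,\theta_k$ such that, for each $z\in\{\pm1\}^k$, some $f\in\F$ has $z_i(f(x_i)-\theta_i)\ge\gamma$ for all $i$. The supremum of such $k$ is $\fat(\gamma)$. Put $d(\gamma)=\max\{1,\fat(\gamma)\}$.

(b) $H(\gamma)=1+\ln M$, where $M$ is the largest size, over all $x_1,\dots,x_n$, of a subset of $\F$ whose members are more than $\gamma$ apart in the maximum norm on these points.

(c) For $s\ge0$, $K(s)$ is the least integer $K\ge\ln n$ with the following property. For all $x_1,\dots,x_n$ there is $\Net\subset[-1,1]^n$ with $\ln|\Net|\le K$ such that every $f\in\F$ has some $g\in\Net$ with $\sum_i(|f(x_i)-g_i|-s)_+^2\le K$. Put $\delta^2=K(0)/N$.
\end{defi}

These functions are nonincreasing. The quantity $\delta^2$ is the usual entropy rate for regression without attack \cite{YB}. By \cite{ABCH}, there are absolute constants $c,C$ such that
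\begin{equation}\label{eq:abch}
H(\gamma)\le C\,d(c\gamma)\ln^2(2n/\gamma),\qquad 0<\gamma\le1 .
\end{equation}
The rate that will govern the problem is
\[
\Gamma=\sup_{0<\gamma\le1}\min\Big\{\gamma^2,\ d(\gamma)\frac{1+q\gamma}{N}\Big\}\ \ge\ \frac qN .
\]

\section{The Initial Estimator}\label{sec:init}

The estimator has three layers: a score, a randomized routine and a deterministic wrapper. It uses a function $\psi:\mathbb R\to[-1,1]$ and a constant $a\le1$, specified in Assumption~\ref{ass:noise}. For Gaussian noise, $\psi$ is the sign function.

\paragraph{Score.}
Fix labelled points $(x_i,y_i)_{i\le n}$, a level $R\in(0,1]$ and a margin $s\ge0$. For $g,h\in[-1,1]^n$, let $w_i=\clip_R(h_i-g_i)\mathbf 1(|h_i-g_i|>4s)$ and
\[
\ell(g,h)=\sum_i w_i(h_i-g_i),\qquad T(g,h)=\sum_i w_i\,\psi\Big(y_i-\frac{g_i+h_i}2\Big).
\]
Following the testing approach of \cite{Bir}, the score of $g$ within a finite set $\Net$ is
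\begin{equation}\label{eq:score}
S(g)=\max_{h\in\Net}\Big\{T(g,h)+\frac a8\ell(g,h)\Big\}.
\end{equation}
For a fixed set $\Net$ of functions, replacing one labelled point changes $S(g)$ by at most $3R$. For a fixed set of vectors, the same is true when one label is changed. Since $T$ is antisymmetric and $\ell$ is symmetric,
\begin{equation}\label{eq:pair}
\frac a4\ell(g,h)\le S(g)+S(h)\qquad(g,h\in\Net).
\end{equation}

\paragraph{Routine.}
A \emph{routine} is a randomized map $\mathsf A$ from $n$ labelled points to $\mathbb R^n$. The initial routine at scale $t$ uses $\rho=1/(16(q+1))$ and has two steps.
\begin{enumerate}
\item Put each index in a set $I$ independently with probability $\rho$. Scan $\F_0$ in a fixed order, and keep a function if it is more than $t$ away from all those already kept, in the maximum norm on $\{x_i:i\in I\}$. Call the result $\Net$.
\item With $R=t$ and $s=3t$, draw $\hat f\in\Net$ with probability proportional to $\exp(-\rho S(\hat f)/(3t))$. Output $(\hat f(x_i))_{i\le n}$.
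\end{enumerate}
Building a net from a subsample and applying the exponential mechanism \cite{MT} is the scheme used for classification in \cite{DF,CKMW}. For regression the choice of score is crucial. Clipping the weights at level $t$ is what produces $qt$ in place of $q$.

\paragraph{Wrapper.}
The \emph{median prediction} of a routine at $x$ is defined as follows. Insert $(x,0)$ into the training set at a uniformly random position $\iota$, and take the smallest median of the law of $\mathsf A_\iota$. This is a deterministic function of $x$ and the training set.

Let $R_k=(3/4)^k$, and let $k^*$ be the largest $k$ with $R_k\ge16/n$, or $0$ if there is none. Given routines $\mathsf A^1,\dots,\mathsf A^{k^*}$, put $\mu_0=0$. Let $\mu_k$ be the projection of the median prediction of $\mathsf A^k$ onto the interval with center $\mu_{k-1}$ and radius $15(R_{k-1}+R_k)$. The wrapper returns $\clip_1(\mu_{k^*})$.

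The initial estimator $\hat\eta_0$ is the wrapper applied to the initial routines at scales $t=R_1,\dots,R_{k^*}$.

\section{Theoretical Analysis}

The upper bounds need one condition on the noise.

\begin{ass}\label{ass:noise}
There are a known Borel function $\psi:\mathbb R\to[-1,1]$ and known constants $0<a\le b$, with $a\le1$, such that almost surely $\E[\psi(W_1+u)\mid X_1]$ lies between $au$ and $bu$ for all $|u|\le2$.
\end{ass}

Gaussian noise satisfies this with $\psi=\sign$. The choice $\psi(y)=\clip_1(y/(B+2))$ covers conditionally centered noise bounded by $B$. It also covers conditionally symmetric noise with $\Prob(|W_1|\le B\mid X_1)\ge1/2$, however heavy the tails. The constants $c,C$, and those hidden in $\lesssim$, depend only on $a,b$ in upper bounds and only on $\sigma$ in lower bounds.

\begin{thm}\label{thm:init}
Under Assumption~\ref{ass:noise} and full attacks, for all $P$, $\eta\in\F$ and $\gamma\in(0,2]$, the estimator $\hat\eta_0$ satisfies
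\begin{equation}\label{eq:init}
\Prob(\Err>\gamma)\lesssim H(c\gamma)\,\frac{1+q\gamma}{N\gamma^2}.
\end{equation}
Consequently $\Risk[\hat\eta_0]\lesssim\Gamma\ln^3N$, and for all $\gamma\in(0,1]$,
\begin{equation}\label{eq:init2}
\Risk[\hat\eta_0]\lesssim\gamma^2+\int_\gamma^1H(t)\frac{1+qt}{N}\,\frac{dt}t .
\end{equation}
\end{thm}

Appendix~\ref{app:init} contains the proof. The term in $q$ can be understood from the attacker's side. Shifting the mean response by $\gamma$ on a region of mass $w$ takes about $Nw\gamma$ label changes, because the noise already makes the two label distributions overlap. The budget thus controls a region of mass $q/(N\gamma)$. The class may vary independently on $d(\gamma)$ such regions. As the attacker chooses its region after seeing the query, all of them are exposed. The next theorem makes this precise.

\begin{thm}\label{thm:lower}
Consider label attacks and $N(0,\sigma^2)$ noise.

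(1) If $\F$ is convex and $\fat(\gamma)\ge2$, then every estimator has
\[
\sup_{P,\eta}\Prob(\Err\ge\gamma)\gtrsim\min\Big\{1,\ d(\gamma)\frac{1+q\gamma}{N\gamma^2}\Big\}.
\]
If $\F$ is convex and $\fat(\gamma_1)\ge2$ for some $\gamma_1>0$, then $\Risk^*\gtrsim\gamma_1^2\,\Gamma$.

(2) For every class $\F$, we have $\Risk^*+q/N\gtrsim\Gamma/\ln^2N$.

(3) If $\F$ consists of the $1$-Lipschitz functions from $[0,1]^D$ to $[-1,1]$ and $P$ is uniform, then every estimator has $\sup_\eta\Risk[\hat\eta]\ge c_{D,\sigma}(q/N)^{2/(D+1)}$.
\end{thm}

The proof is in Appendix~\ref{app:lower}. Three conclusions follow from the two theorems.
\begin{itemize}
\item For every class, $\Risk^*+q/N$ equals $\Gamma$ up to logarithmic factors. The same holds under full attacks, so control of the covariates gains the attacker little.
\item For Lipschitz functions, \cite[Theorem 4(1)]{ZW} gives a poisoning term $(q\ln N/N)^{(D+2)/(D+1)}$. By part (3), that bound has to be read as a statement about untargeted attacks. It fails for the risk \eqref{eq:risk} when $q=N^{1-\alpha}$ with small $\alpha>0$.
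\item The bound \eqref{eq:init} is not sharp in general, because $q$ multiplies an entropy rather than a dimension. For linear functionals on a Hilbert ball, $H(\gamma)$ grows with $N$ at every small fixed $\gamma$. The bound then says nothing when $q/N$ is a small constant and $N$ is large.
\end{itemize}

\section{Corrected Regression}\label{sec:corr}

We now consider label attacks and close this gap. Drawing one function from a net costs the entropy of the net, so we average instead. The average is stable in Euclidean norm, but not at every coordinate. We therefore use it only to generate a small new training set, whose distribution the attacker can barely influence. A leave-one-out rule then turns that set into predictions.

Given $x_1,\dots,x_n$, let $V$ be the finite set of vectors $u\in(n^{-1}\mathbb Z)^n\cap[-1,1]^n$ such that $\max_i|u_i-f(x_i)|<1/n$ for some $f\in\F$. For each $s$, fix a set $\Net_s\subset[-1,1]^n$ and a map $\Pi_s:V\to\Net_s$, depending only on $V$, with
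\begin{equation}\label{eq:net}
\ln|\Net_s|\le K(s),\qquad\sum_i\big(|u_i-\Pi_s(u)_i|-s\big)_+^2\le3K(s)\quad(u\in V).
\end{equation}
They exist because $2K(s)+2/n\le3K(s)$. Define $\phi(t)=q\,t\,d(t)/N$.

The $k$-th corrected routine starts from $r=0\in\mathbb R^n$ and performs rounds $j=0,\dots,k-1$ of a bisection. It then outputs $r$. Round $j$ uses
\[
R=R_j,\qquad A=\max\Big\{1,\frac{\delta}{\sqrt{\phi(R/16)}}\Big\},\qquad
\lambda=\frac{2C_1A}{R},\qquad\rho=\frac{\sqrt{R_k/R}}{512\,\lambda(q+1)},
\]
where $C_1\ge1$ is the constant of Lemma~\ref{lem:conf}. The round has three steps.
\begin{enumerate}
\item \emph{Denoise.} Let $S_s$ be the score \eqref{eq:score} within $\Net_s$, with level $R$ and margin $s$. With $C_0=(16+28b^2)/a$, define for $u\in V$
\[
\Lambda(u)=\frac1{3R}\max_{s\in\{0,R/128\}}\big(S_s(\Pi_s(u))-C_0K(s)\big)_+,\qquad
\Psi(u)_i=\clip_1\Big(\frac{u_i-r_i}R\Big).
\]
For a distribution $\pi$ on $V$, put $G_\pi=\E_\pi\Psi(u)$. Let $G=G_\pi$, where $\pi$ maximizes
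\begin{equation}\label{eq:obj}
\Phi(\pi)=\E_\pi\|\Psi(u)-G_\pi\|_2^2-\lambda\,\E_\pi\Lambda(u).
\end{equation}
\item \emph{Resample.} Put each $i$ in a set $I$ independently with probability $\omega_i=\rho(|G_i|-1/4)_+^2$. Let $z_i=\sign G_i$, with $z_i=1$ if $G_i=0$.
\item \emph{Update.} For every $i\le n$, let $\hat z_i$ be the prediction of the leave-one-out rule of Lemma~\ref{lem:loo}, applied to the set $I\cup\{i\}$ and the signs $z_{I\setminus\{i\}}$. Replace $r$ by $r+(R/4)\hat z$.
\end{enumerate}
The corrected estimator $\hat\eta_c$ is the wrapper of Section~\ref{sec:init} applied to these routines.

Maximizing \eqref{eq:obj} is dual to a penalized smallest-enclosing-ball problem, of the kind used to extend H\"older maps into Hilbert space \cite{Min}. Its stability comes from strong concavity, in the spirit of \cite{BE}. The leave-one-out rule is a one-inclusion predictor \cite{HLW}; see \cite{Long,BL} for earlier agnostic and real-valued versions.

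\begin{thm}\label{thm:corr}
Under Assumption~\ref{ass:noise} and label attacks, for all $P$ and $\eta\in\F$, the estimator $\hat\eta_c$ has the following properties.

(1) For all $\gamma\in(0,2]$,
\begin{equation}\label{eq:corr}
\Prob(\Err>\gamma)\lesssim\frac{\delta^2}{\gamma^2}+\frac qN\cdot\frac{d(c\gamma)}\gamma .
\end{equation}

(2) For all $\gamma\in[1/N,1]$,
\begin{equation}\label{eq:corr2}
\Risk[\hat\eta_c]\lesssim\gamma^2+\int_\gamma^1\Big(\phi(t)+\delta\sqrt{\phi(t)}+\frac{K(t)}N\Big)\frac{dt}t .
\end{equation}
\end{thm}

The first term of \eqref{eq:corr} is what Markov's inequality gives for an estimator with squared error $\delta^2$, and it does not involve $q$. For convex classes with $\fat(\gamma)\ge2$, the second term matches Theorem~\ref{thm:lower}(1), up to constant factors in the value and in the scale.

The proof, in Appendix~\ref{app:corr}, runs as follows. An attack changes $G$ by $O(\lambda q)$ in squared Euclidean norm. The sampling probabilities are quadratic in $G$, so the law of the new training set changes by $O(\rho\lambda q)$ in squared Hellinger distance. This permits $\rho$ of order $1/(\lambda q)$. The leave-one-out rule then errs at about $d/\rho$ indices, with no logarithm.

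\begin{cor}\label{cor:poly}
Let $\F$ be convex, with $d(\gamma)\asymp\gamma^{-p}$ on $(0,1]$ for some $p>0$. If $p\ne1$, then for all $1\le q\le N$,
\[
\Risk^*\asymp N^{-\frac2{2+p}}+\Big(\frac qN\Big)^{\min\{1,\frac2{1+p}\}}.
\]
If $p=1$, the same holds with an extra factor $\ln N$ in the upper bound. The constants may also depend on $p$ and on the constants in the hypothesis. The upper bounds need only $d(\gamma)\lesssim\gamma^{-p}$ and Assumption~\ref{ass:noise}.
\end{cor}

Appendix~\ref{app:cor} gives the proof. For $p>1$, the clean rate survives exactly when $q\lesssim N^{1/(2+p)}$. By comparison, voting among order $q$ groups yields the clean rate for $N/q$ samples, which is $(q/N)^{2/(2+p)}$.

\section{Examples}

\paragraph{H\"older classes.}
For a ball of smoothness $\beta$ on $[0,1]^D$, both $d(\gamma)$ and $H(\gamma)$ have order $\gamma^{-D/\beta}$ or less \cite{KT}, and disjoint bumps show that $d(\gamma)$ has exactly this order. For $\beta\ne D$, the minimax risk is of order
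\[
N^{-\frac{2\beta}{2\beta+D}}+(q/N)^{\min\{1,\frac{2\beta}{\beta+D}\}}.
\]
By \eqref{eq:init2}, this rate is attained even under full attacks. With $\beta=1$ and $D\ge2$, this settles the targeted risk displayed in \cite{ZW} for Gaussian noise, with no density condition and no logarithmic loss.

\paragraph{Kernel classes.}
The unit ball of a separable reproducing kernel Hilbert space with kernel bounded by $1$ has $\fat(\gamma)\le\gamma^{-2}$. Hence $\Risk^*\lesssim N^{-1/2}+(q/N)^{2/3}$, whatever the dimension of the covariates. Both terms are sharp for the linear kernel on the unit ball of $\ell_2$.

\paragraph{Parametric classes.}
Suppose $d(\gamma)\le d_0$ for all $\gamma$. Then \eqref{eq:abch} at scale $n^{-1/2}$ gives $K(0)\lesssim d_0\ln^2N$. By \eqref{eq:corr2}, $\Risk^*\lesssim d_0(q+\ln^3N)/N$. The term $d_0q/N$ is the analogue, for noisy real labels, of the rate in \cite{HKMMM}.

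\paragraph{The exponent $p=1$.}
Here a logarithm can be necessary. Let $\F$ consist of all sequences with $|f(i)|\le1/i$, so that $\fat(\gamma)=\lfloor1/\gamma\rfloor$, and let $\sigma=1$. Give mass $iq/(2N)$ to each $i\le\sqrt{N/q}$, and the remaining mass to one other point. Lemma~\ref{lem:cube}, with $f_z(i)=z_i/i$ at these $i$ and $0$ elsewhere, gives $\Risk^*\gtrsim(q/N)\ln(N/q)$.

\section{Conclusion}

The fat-shattering dimension determines the cost of targeted poisoning in regression. The characterization holds up to logarithmic factors and an additive $q/N$ for all bounded classes, even when covariates are attacked. For convex classes and label attacks, the cost of the attack at each accuracy is determined up to constants.

Several questions remain open. The estimators need an upper bound on $q$ and are not computationally efficient. The general lower bounds take the worst case over designs. Assumption~\ref{ass:noise} does not cover general asymmetric unbounded noise. We also do not know whether Theorem~\ref{thm:corr} extends to full attacks.

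\appendix
\bigskip
\noindent Appendices~\ref{app:init}--\ref{app:cor} prove the main results, and Appendix~\ref{app:lem} proves the lemmas used in them. When the covariates $x_1,\dots,x_n$ are fixed, we write $v_i=\eta(x_i)$.

\section{Proof of Theorem \ref{thm:init}: Convergence of the Initial Estimator}\label{app:init}

Call a routine \emph{stable} against full attacks if the following holds for every $i$. Whenever two inputs have the same $i$-th covariate and differ in at most $q+1$ pairs, the two laws of $\mathsf A_i$ are within $1/4$ in total variation. Stability against label attacks is defined in the same way, for inputs that differ only in labels.

\begin{lem}\label{lem:wrap}
Let $\mathsf A^1,\dots,\mathsf A^{k^*}$ be stable against a given type of attack. Let $e_k$ be the expected fraction of indices $i$ with $|\mathsf A^k_i-\eta(X_i)|>15R_k$, when the input consists of $n$ clean i.i.d.\ samples. Under that type of attack, the wrapper satisfies
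\[
\Prob(\Err>120R_k)\le4\sum_{l=1}^ke_l\qquad(k\le k^*).
\]
\end{lem}

\begin{lem}\label{lem:score}
Fix the covariates, a finite set $\Net\subset[-1,1]^n$ and $g\in\Net$. Let $\xi_i=(|v_i-g_i|-s)_+$. For clean labels and any $y>0$, with probability at least $1-e^{-y}$,
\[
S(g)\le\frac8a(\ln|\Net|+y)+\min\Big\{\frac{4b^2}a\sum_i\xi_i^2,\ bR\sum_i\xi_i\Big\}.
\]
\end{lem}

\paragraph{Stability.}
Suppose two inputs differ in at most $q+1$ pairs, and use the same $I$ for both. With probability at least $15/16$, $I$ avoids these pairs, so the two nets coincide. The exponents $\rho S/(3t)$ then differ by at most $1/16$. The laws of $\hat f$ are therefore within $1-e^{-1/8}\le1/8$ in total variation. Since $1/16+1/8\le1/4$, the routine is stable against full attacks.

\paragraph{Accuracy.}
Fix the covariates and write $H=H(t)$. Let $\mathcal M\subset\F$ be a maximal set whose members are more than $t$ apart on $x_1,\dots,x_n$. For $h\in\mathcal M$, let $B_h=\{i:|h_i-v_i|>2t\}$. Let $Z$ be the largest $|B_h|$ among those $h$ with $B_h\cap I=\emptyset$. A union bound gives $\Prob(Z>y)\le e^{H-1-\rho y}$, so $\E Z\le H/\rho$.

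Choose $g\in\Net$ within $t$ of $\eta$ on $I$, and then $h\in\mathcal M$ within $t$ of $g$ on all $n$ points. Then $B_h\cap I=\emptyset$. Hence $|g_i-v_i|>3t$ for at most $Z$ indices, and $\sum_i\xi_i\le2Z$. Neither $\Net$ nor $g$ depends on the noise, and $\ln|\Net|\le H-1$. Integrating the bound of Lemma~\ref{lem:score} gives
\[
\E S(g)\le8H/a+2bt\,\E Z\lesssim H(1+qt).
\]
A Gibbs distribution minimizes expected energy minus temperature times entropy. Thus $\E S(\hat f)\le\E S(g)+3tH/\rho$, and \eqref{eq:pair} yields $\E\,\ell(g,\hat f)\lesssim H(1+qt)$.

If $|\hat f_i-v_i|>15t$, then either $|g_i-v_i|>3t$, or $|\hat f_i-g_i|>12t=4s$. In the second case, $i$ contributes at least $12t^2$ to $\ell(g,\hat f)$. Therefore
\[
e_k\lesssim H(R_k)\,\frac{1+qR_k}{NR_k^2}.
\]

\paragraph{Combining the scales.}
Let $k$ be the least index with $120R_k\le\gamma$, so that $R_k>\gamma/160$. If $k>k^*$, then $\gamma\lesssim1/N$ and \eqref{eq:init} is trivial. Otherwise it follows from Lemma~\ref{lem:wrap} by summing geometric series.

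Now use $\E[\Err^2]=\int_0^2 2u\,\Prob(\Err>u)\,du$. Applying \eqref{eq:init} for $u\ge\gamma/c$ gives \eqref{eq:init2}. By \eqref{eq:init} and \eqref{eq:abch}, we also have $u^2\Prob(\Err>u)\lesssim\Gamma\ln^2N$ for $u\in[1/N,2]$. Integrating gives $\Risk[\hat\eta_0]\lesssim N^{-2}+\Gamma\ln^3N\lesssim\Gamma\ln^3N$. \qed

\section{Proof of Theorem \ref{thm:lower}: Minimax Lower Bound}\label{app:lower}

All three parts rest on a variant of Assouad's lemma.

\begin{lem}\label{lem:cube}
Let $A_1,\dots,A_k\subset\mathcal X$ be disjoint, and let $f_z\in\F$ for $z\in\{\pm1\}^k$. Whenever $z$ and $z'$ differ only in coordinate $i$, suppose that $|f_z-f_{z'}|\ge2\gamma_i$ on $A_i$, and that
\[
N\|f_z-f_{z'}\|_{L_1(P)}\le\sigma q\qquad\text{or}\qquad N\|f_z-f_{z'}\|^2_{L_2(P)}\le\sigma^2 .
\]
If $\eta=f_z$ with $z$ uniform, then every estimator has $\Prob(X\in A_i,\ \Err\ge\gamma_i)\ge P(A_i)/4$ for all $i$.
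\end{lem}

\paragraph{Part (1).}
Take $\gamma$-shattered points $x_1,\dots,x_{k+1}$, with $k=\fat(\gamma)-1$, or with $k$ arbitrarily large if $\fat(\gamma)=\infty$. The convex hull of the witnessing vectors contains the cube $\theta+[-\gamma,\gamma]^{k+1}$. Indeed, for any direction $y$, the witness for the signs of $y$ satisfies $\langle y,f-\theta\rangle\ge\gamma\|y\|_1$, so no hyperplane separates a point of the cube from the hull.

Thus there are $f_z\in\F$ with $f_z(x_i)=\theta_i+z_i\gamma$ for $i\le k$ and $f_z(x_{k+1})=\theta_{k+1}$. Give each of $x_1,\dots,x_k$ the mass
\[
w=\min\Big\{\frac1k,\ \max\Big(\frac{\sigma q}{2N\gamma},\frac{\sigma^2}{4N\gamma^2}\Big)\Big\},
\]
and give the rest to $x_{k+1}$. Lemma~\ref{lem:cube} shows that $\Prob(\Err\ge\gamma)\ge kw/4$ for some $z$. This is the first claim.

Multiplying by $\gamma^2$ shows that $\Risk^*$ dominates the terms of $\Gamma$ with $\gamma\le\gamma_1$. A term with $\gamma>\gamma_1$ is at most $\gamma_1^{-2}$ times the term at $\gamma_1$. This proves the second claim.

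\paragraph{Part (2).}
Cut $[-1,1]$ into $B\lesssim N$ intervals of equal length $\tau\le\min\{\sigma,1\}/(4N)$, and let $L=\log_2(2NB^2)\lesssim\ln N$. The next lemma adapts counting arguments of \cite{ABCH,BLW}.

\begin{lem}\label{lem:box}
Let $\gamma\ge1/N$ and $m=\min\{\fat(\gamma),N\}\ge1$. There are $k\ge m/L^2-1$ points $x_i$, each with a pair of intervals at distance $\gamma_i\ge\gamma$, with the following property. For each of the $2^k$ ways to choose one interval from every pair, some $f\in\F$ has $f(x_i)$ in the chosen interval for all $i$.
\end{lem}

If $\gamma<1/N$ or $m<4L^2$, the term of $\Gamma$ at $\gamma$ is at most $8L^2q/N$. Otherwise $k-1\ge m/(2L^2)\ge2$. Fix one interval at $x_k$, and let $z\in\{\pm1\}^{k-1}$ choose the others. For $i<k$, give $x_i$ the mass
\[
w_i=\min\Big\{\frac1k,\ \max\Big(\frac{\sigma q}{4N\gamma_i},\frac{\sigma^2}{8N\gamma_i^2}\Big)\Big\},
\]
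and give the rest to $x_k$. Flipping $z_i$ changes $f_z(x_i)$ by an amount in $[\gamma_i,2\gamma_i]$, and changes the other values by at most $\tau$. So Lemma~\ref{lem:cube} applies with $\gamma_i/2$ in place of $\gamma_i$, and
\[
\Risk^*\ge\frac1{16}\sum_{i<k}w_i\gamma_i^2\gtrsim\frac1{L^2}\min\Big\{\gamma^2,\ m\frac{1+q\gamma}N\Big\}.
\]
The last minimum is unchanged if $m$ is replaced by $d(\gamma)$, since $\gamma\le1$. This proves part (2).

\paragraph{Part (3).}
Cut $[0,1]^D$ into cubes $Q_i$ of side $h$, where $1/h=\lceil(N/(\sigma q))^{1/(D+1)}\rceil$. On $Q_i$, let $f_z(x)=z_i\operatorname{dist}(x,\partial Q_i)$. These functions belong to $\F$. Flipping $z_i$ changes $f_z$ by at most $h^{D+1}\le\sigma q/N$ in $L_1(P)$. It changes $f_z$ by at least $h/2$ on the concentric cube $A_i$ of side $h/2$. Lemma~\ref{lem:cube} gives $\sup_\eta\Risk[\hat\eta]\ge2^{-D}h^2/64$. \qed

\section{Proof of Theorem \ref{thm:corr}: Convergence of the Corrected Estimator}\label{app:corr}

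Fix the covariates, and fix $\bar v\in V$ with $\max_i|\bar v_i-v_i|<1/n$. The two lemmas below concern a single round, with $R\ge16/n$ and an arbitrary current vector $r$.

\begin{lem}\label{lem:conf}
For clean labels, $\Prob(\Lambda(\bar v)=0)\ge1-2/n$. There is $C_1\ge1$, depending only on $a,b$, such that whenever $\Lambda(\bar v)=0$, all $u\in V$ satisfy
\begin{align}
\|\Psi(u)-\Psi(\bar v)\|_2^2&\le C_1\big(K(0)/R^2+\Lambda(u)/R\big),\label{eq:c1}\\
\#\{i:|u_i-\bar v_i|>R/16\}&\le C_1\big(K(R/128)/R^2+\Lambda(u)/R\big).\label{eq:c2}
\end{align}
\end{lem}

For $I\subset\{1,\dots,n\}$ and $z\in\{\pm1\}^I$, define the \emph{defect}
\[
\mathrm{def}_I(z)=\min_{u\in V}\#\{i\in I:z_i(u_i-r_i)<R/8\}.
\]

\begin{lem}\label{lem:loo}
There is a rule $\hat z_i(I,z_{I\setminus\{i\}})\in\{\pm1\}$ for $i\in I$, determined by $V$, $r$ and $R$, such that for all $I$ and $z$,
\[
\#\{i\in I:\hat z_i(I,z_{I\setminus\{i\}})\ne z_i\}\le40\big(d(R/16)+\mathrm{def}_I(z)\big).
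\]
\end{lem}

\paragraph{Stability.}
For distributions $\pi,\pi'$ on $V$ and $\theta\in[0,1]$,
\[
\Phi((1-\theta)\pi+\theta\pi')=(1-\theta)\Phi(\pi)+\theta\Phi(\pi')+\theta(1-\theta)\|G_\pi-G_{\pi'}\|_2^2 .
\]
If $\pi$ is a maximizer, letting $\theta\to0$ gives
\begin{equation}\label{eq:strong}
\Phi(\pi')\le\Phi(\pi)-\|G_\pi-G_{\pi'}\|_2^2 .
\end{equation}
In particular, $G$ does not depend on the choice of maximizer.

Now take two label vectors that differ in at most $q+1$ places, with the same $r$. Their penalties $\Lambda$ differ by at most $q+1$, so their objectives differ uniformly by at most $\lambda(q+1)$. Apply \eqref{eq:strong} to each objective at the maximizer of the other, and add. This gives
\begin{equation}\label{eq:stab}
\|G-G'\|_2^2\le\lambda(q+1).
\end{equation}

In the resampling step, index $i$ is selected with sign $+$, selected with sign $-$, or omitted. The square roots of these three probabilities are
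\[
\sqrt\rho\,(G_i-1/4)_+,\qquad\sqrt\rho\,(-G_i-1/4)_+,\qquad\sqrt{1-\omega_i}.
\]
We have $\rho\le1$ and $|G_i|\le1$, so $\omega_i\le9/16$. As functions of $G_i$, the three expressions therefore have squared Lipschitz constants at most $\rho$, $\rho$ and $2\rho$.

Let $\mathsf h^2$ denote squared Hellinger distance, normalized as the sum of squared differences of square roots. It is subadditive over independent coordinates. By \eqref{eq:stab}, the two laws of $(I,z_I)$ in round $j$, given the same history, satisfy
\[
\mathsf h^2\le4\rho\lambda(q+1)=\frac1{128}\sqrt{R_k/R_j}.
\]
These bounds are uniform in the history. The affinities $1-\mathsf h^2/2$ of the whole sequence of rounds are thus at least the product of the corresponding lower bounds, so the bounds on $\mathsf h^2$ add. Since $\sum_{j<k}\sqrt{R_k/R_j}\le8$, the total is at most $1/16$, and the total variation distance is at most $1/4$. The output is a function of the covariates and of the sequence of pairs $(I,z_I)$. Hence the routine is stable against label attacks.

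\paragraph{Accuracy of denoising.}
Condition on clean labels with $\Lambda(\bar v)=0$, and on $r$. The point mass at $\bar v$ has $\Phi=0$, so a maximizer $\pi$ has $\Phi(\pi)\ge0$. By \eqref{eq:c1} and $\lambda\ge2C_1/R$,
\[
\lambda\E_\pi\Lambda\le\E_\pi\|\Psi(u)-G\|_2^2\le\E_\pi\|\Psi(u)-\Psi(\bar v)\|_2^2\le\frac{C_1K(0)}{R^2}+\frac\lambda2\E_\pi\Lambda .
\]
Thus $\E_\pi\Lambda\le K(0)/(AR)$.

Let $\mathcal E=\{i:|G_i-\Psi(\bar v)_i|>1/8\}$. For every $i$,
\[
|G_i-\Psi(\bar v)_i|\le\frac1{16}+2\pi\big(|u_i-\bar v_i|>R/16\big).
\]
So this $\pi$-probability exceeds $1/32$ for $i\in\mathcal E$. By \eqref{eq:c2},
\begin{equation}\label{eq:E}
|\mathcal E|\le\frac{32C_1}{R^2}\Big(K(R/128)+\frac{K(0)}A\Big).
\end{equation}

\paragraph{Accuracy of one round.}
If $i\in I\setminus\mathcal E$, then $|G_i|>1/4$, so $z_i(\bar v_i-r_i)>R/8$. Hence $\mathrm{def}_I(z)\le|I\cap\mathcal E|$. The prediction $\hat z_i$ depends on $I$ only through $I\setminus\{i\}$, so it is independent of the event $i\in I$. Lemma~\ref{lem:loo} gives
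\begin{equation}\label{eq:loo}
\sum_i\omega_i\Prob(\hat z_i\ne z_i)=\E\,\#\{i\in I:\hat z_i\ne z_i\}\le40\big(d(R/16)+\rho|\mathcal E|\big).
\end{equation}

Say that $i$ \emph{fails} in this round if $|\bar v_i-r_i|>R/2$ and $\hat z_i\ne\sign(\bar v_i-r_i)$. If $i\notin\mathcal E$ and $|\bar v_i-r_i|>R/2$, then $|G_i|>3/8$. In that case $\omega_i\ge\rho/64$ and $z_i=\sign(\bar v_i-r_i)$. By \eqref{eq:loo}, the expected number of failures is at most
\[
|\mathcal E|+2560\big(d(R/16)/\rho+|\mathcal E|\big).
\]
The event $\Lambda(\bar v)\ne0$ adds at most $2$ to the unconditional expectation, which is absorbed by the right side of \eqref{eq:E}.

Write $\phi_j=\phi(R_j/16)$ and
\[
\beta_j=\phi_j+\delta\sqrt{\phi_j}+K(R_j/128)/N .
\]
In round $j$, the choice of $A$ gives $A\phi_j\le\phi_j+\delta\sqrt{\phi_j}$ and $\delta^2/A\le\delta\sqrt{\phi_j}$. Also $d(R_j/16)/(N\rho)\lesssim\sqrt{R_j/R_k}\,A\phi_j/R_j^2$. The expected fraction of failures in round $j$ is therefore at most $C\sqrt{R_j/R_k}\,\beta_j/R_j^2$.

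\paragraph{Combining the rounds.}
Initially $|\bar v_i-r_i|\le R_0$. Suppose $|\bar v_i-r_i|\le R_j$ before round $j$, and $i$ does not fail. A step of size $R_j/4$ then leaves an error of at most $3R_j/4=R_{j+1}$. So an index that never fails ends with $|r_i-v_i|\le R_k+1/n\le2R_k$. It follows that $e_k\lesssim\sum_{j<k}\sqrt{R_j/R_k}\,\beta_j/R_j^2$. Lemma~\ref{lem:wrap} and a geometric sum give
\begin{equation}\label{eq:tail}
\Prob(\Err>120R_k)\lesssim\sum_{j<k}\sqrt{R_j/R_k}\;\frac{\beta_j}{R_j^2}\qquad(k\le k^*).
\end{equation}

For part (1), let $k$ be the least index with $120R_k\le\gamma$. If $k>k^*$, then $\gamma\lesssim1/N$ and the claim is trivial. Otherwise use $\beta_j\le2(\phi_j+\delta^2)$ and $d(R_j/16)\le d(\gamma/2560)$ in \eqref{eq:tail}. The sums are geometric, and \eqref{eq:corr} follows.

Part (2) is trivial for $\gamma>1/128$. Otherwise let $k$ be the largest index with $R_k\ge128\gamma$. Then $k\le k^*$, and \eqref{eq:tail} gives
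\[
\E[\Err^2]\lesssim R_k^2+\sum_{l=1}^kR_l^2\,\Prob(\Err>120R_l)\lesssim\gamma^2+\sum_{j<k}\beta_j\sum_{l>j}(R_l/R_j)^{3/2}\lesssim\gamma^2+\sum_{j<k}\beta_j .
\]
As $d$ and $K$ are nonincreasing, $\beta_j$ is at most a constant times the part of the integral in \eqref{eq:corr2} over $[R_{j+1}/128,R_j/128]$. These intervals lie in $[\gamma,1]$ and do not overlap. \qed

\section{Proof of Corollary \ref{cor:poly}: Exact Rates}\label{app:cor}

Put $\epsilon=q/N$ and $\delta_0=N^{-1/(2+p)}$. For the lower bound, apply Theorem~\ref{thm:lower}(1), and evaluate the terms of $\Gamma$ at $\gamma=\delta_0$, $\epsilon^{1/(1+p)}$ and $1$.

The upper bound needs an entropy estimate. Estimates of this kind go back to \cite{ABCH,RV}; we prove the form that we use.

\begin{lem}\label{lem:ent}
If $d(t)\lesssim t^{-p}$ on $(0,1]$, then $K(s)\lesssim\ln n+s^{-p}\ln^2(e\,ns^{2+p})$ for all $s\in[n^{-1/(2+p)},1]$.
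\end{lem}

Since $K(0)\le2ns^2+2K(s)+1$, taking $s=n^{-1/(2+p)}$ gives $\delta\lesssim\delta_0$. The lemma also gives $\int_{\delta_0}^1K(t)\,dt/(Nt)\lesssim\delta_0^2$. Now use $\phi(t)\lesssim\epsilon t^{1-p}$ in \eqref{eq:corr2}.

If $p<1$, take $\gamma=\delta_0$. The bound is $C(\delta_0^2+\epsilon+\delta_0\sqrt\epsilon)$. If $p>1$, take $\gamma=\max\{\delta_0,\epsilon^{1/(1+p)}\}$. Then $\epsilon\gamma^{1-p}\le\gamma^2$, and the bound is $C\gamma^2$. If $p=1$, take $\gamma=\delta_0$ to get $C(\delta_0^2+\epsilon)\ln N$. \qed

\section{Proof of Lemmas}\label{app:lem}

\subsection{Proof of Lemma \ref{lem:wrap}}

Give the query $X$ a fresh clean label, and insert this pair at position $\iota$ into the clean training set. This \emph{ideal} input consists of $n$ i.i.d.\ samples and is independent of $\iota$. Let $Q_l$ be the probability that $|\mathsf A^l_\iota-\eta(X)|>15R_l$ on the ideal input, taken over $\iota$ and the routine's own randomness only. Then $\E Q_l=e_l$.

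After any attack, the actual input differs from the ideal one in at most $q+1$ places and has the same $\iota$-th covariate. Suppose its median prediction is more than $15R_l$ from $\eta(X)$. Then so is $\mathsf A^l_\iota$, with probability at least $1/2$. Stability gives $Q_l\ge1/4$. This last event does not involve the attack, and has probability at most $4e_l$.

Suppose $Q_l<1/4$ for all $l\le k$. Under every attack, the first $k$ median predictions are then within $15R_1,\dots,15R_k$ of $\eta(X)$, respectively. The first $k$ projections in the wrapper therefore do nothing. The later steps move $\mu$ by at most $15\sum_{l>k}(R_{l-1}+R_l)=105R_k$, and clipping does not increase the error. Hence $\Err\le120R_k$. \qed

\subsection{Proof of Lemma \ref{lem:score}}

Fix $h\in\Net$, and write $\Delta=h-g$ and $\ell=\ell(g,h)$. Note that $\sum_iw_i^2\le\ell$. If $w_i\ne0$, then $s<|\Delta_i|/4$, so
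\[
\sign(w_i)\Big(v_i-\frac{g_i+h_i}2\Big)\le-\frac{|\Delta_i|}2+s+\xi_i\le-\frac{|\Delta_i|}4+\xi_i .
\]
Assumption~\ref{ass:noise} gives $\E T(g,h)\le-\frac a4\ell+b\sum_i|w_i|\xi_i$. The last term is at most $bR\sum_i\xi_i$. It is also at most $\frac a{16}\ell+\frac{4b^2}a\sum_i\xi_i^2$.

Let $y'=y+\ln|\Net|$. By Hoeffding's inequality, with probability at least $1-e^{-y'}$,
\[
T(g,h)-\E T(g,h)\le\sqrt{2y'\ell}\le\frac a{16}\ell+\frac{8y'}a .
\]
Add these bounds and take a union bound over $h$. \qed

\subsection{Proof of Lemma \ref{lem:cube}}

Let $z,z'$ differ only in coordinate $i$, and use the same covariates for the two training sets. By Pinsker's inequality, Gaussian vectors with means $\mu,\mu'$ and covariance $\sigma^2\mathrm{Id}$ are within $\|\mu-\mu'\|_2/(2\sigma)$ in total variation.

Under the first hypothesis, couple the labels maximally one at a time. The expected number of disagreements is at most $q/2$. Under the second, couple the whole label vectors maximally. They agree with probability at least $1/2$. In both cases, with probability at least $1/2$, the two training sets differ in at most $q$ labels.

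On that event, the attacker can present the same dataset under $f_z$ and under $f_{z'}$. At any query in $A_i$, the resulting prediction is at least $\gamma_i$ away from one of the two true values. The two probabilities of $\{X\in A_i,\ \Err\ge\gamma_i\}$ thus add up to at least $P(A_i)/2$. Average over $z$. \qed

\subsection{Proof of Lemma \ref{lem:box}}

Take $m$ points that are $\gamma$-shattered. Record each of the $2^m$ witnesses as the word of intervals containing its values. Any two of these words are \emph{separated}: at some coordinate their intervals are at distance at least $2\gamma-2\tau\ge\gamma$. A \emph{box} of a set of words is a set of coordinates, with a pair of intervals at distance at least $\gamma$ for each, such that all combinations occur among the words. The empty box is counted.

We claim that a set of at least $(2mB^2)^j$ pairwise separated words has at least $2^j$ boxes. This is clear for $j=0$. For $j\ge1$, form $mB^2(2mB^2)^{j-1}$ disjoint pairs of words. At least $(2mB^2)^{j-1}$ of these pairs are separated at the same coordinate $i$ by the same two intervals. Consider the two subsets of words that take these two intervals at $i$. By induction, each has at least $2^{j-1}$ boxes, and none of these boxes uses $i$. A box common to both subsets yields one more box, obtained by adding $i$. This proves the claim.

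Our words therefore have at least $2^{\lfloor m/L\rfloor}$ boxes. There are at most $(1+mB^2)^k\le2^{Lk}$ possible boxes with at most $k$ coordinates. So the largest box has $k\ge m/L^2-1$ coordinates. \qed

\subsection{Proof of Lemma \ref{lem:conf}}

Let $s\in\{0,R/128\}$ and $g=\Pi_s(\bar v)$. By \eqref{eq:net},
\[
\sum_i(|v_i-g_i|-s)_+^2\le6K(s)+2/n\le7K(s).
\]
Lemma~\ref{lem:score} with $y=K(s)\ge\ln n$ shows that $S_s(g)\le C_0K(s)$ with probability at least $1-1/n$. This proves the first statement.

Suppose $\Lambda(\bar v)=0$. Let $h=\Pi_s(u)$ and $\Delta=h-g$. By \eqref{eq:pair},
\begin{equation}\label{eq:conf}
\sum_i\min\{|\Delta_i|,R\}^2\,\mathbf 1(|\Delta_i|>4s)\le\ell(g,h)\le\frac4a\big(2C_0K(s)+3R\Lambda(u)\big).
\end{equation}

For $s=0$, use
\[
|\Psi(u)_i-\Psi(\bar v)_i|\le\frac2R\big(\min\{|\Delta_i|,R\}+|u_i-h_i|+|\bar v_i-g_i|\big).
\]
Squaring, summing and applying \eqref{eq:net} and \eqref{eq:conf} gives \eqref{eq:c1}.

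For $s=R/128$, suppose $|u_i-\bar v_i|>R/16=8s$. Then $|u_i-h_i|>2s$, or $|\bar v_i-g_i|>2s$, or $|\Delta_i|>4s$. By \eqref{eq:net}, the first two cases cover at most $6K(s)/s^2$ indices. Each index in the third case contributes at least $16s^2$ to the left side of \eqref{eq:conf}. This gives \eqref{eq:c2}. \qed

\subsection{Proof of Lemma \ref{lem:loo}}

We use the following result of \cite{HLW}. For $\mathcal H\subset\{\pm1\}^I$, join two members if they differ in exactly one coordinate. The edges can be oriented so that every out-degree is at most the VC dimension of $\mathcal H$.

Write $d=d(R/16)$, which we may assume finite. Fix $I$ and let $\mathcal H_k=\{z:\mathrm{def}_I(z)\le k\}$. We first show that $\mathcal H_k$ has VC dimension at most $20\max\{d,k\}$.

For $I'\subset I$, consider the sign patterns on $I'$ that some $u\in V$ realizes with margin $R/8$ around $r$ at every index of $I'$. Since $R/8-1/n\ge R/16$, these patterns form a class of VC dimension at most $d$. Suppose $\mathcal H_k$ shatters a set of size $m\ge20\max\{d,k\}$. Each pattern on this set is determined by at most $k$ exceptional indices, the signs at those indices, and a pattern realized with margin on the rest. By Sauer's lemma,
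\[
2^m\le\binom m{\le k}\,2^k\binom m{\le d}\le2^{(0.29+0.05+0.29)m},
\]
because the binary entropy of $1/20$ is less than $0.29$. This is a contradiction.

Now consider an edge $\{z,z'\}$ of the full cube $\{\pm1\}^I$. Orient it as in $\mathcal H_k$, where $k=\max\{\mathrm{def}_I(z),\mathrm{def}_I(z')\}$. The signs $z_{I\setminus\{i\}}$ specify an edge in direction $i$. Let $\hat z_i$ be the $i$-th coordinate of its head. The number of mistakes at $z$ is then the out-degree of $z$.

If $\mathrm{def}_I(z)=k$, the defect of each neighbor is at most $k+1$. So each edge at $z$ is oriented according to $\mathcal H_k$ or $\mathcal H_{k+1}$. The out-degree is at most $20\max\{d,k\}+20\max\{d,k+1\}\le40(d+k)$. \qed

\subsection{Proof of Lemma \ref{lem:ent}}

Fix $x_1,\dots,x_n$, a scale $t\le1$ and $g\in\mathbb R^n$. Let $U=\{\clip_{2t}(f-g):f\in\F\}$, where clipping is coordinatewise, and let $d=d(t/4)$. Translation and clipping do not increase the fat-shattering dimension.

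\paragraph{Step 1: packing on $m$ coordinates.}
Suppose $M$ members of $U$ are pairwise more than $t$ apart in the maximum norm on a set of at most $m$ coordinates. We show that
\begin{equation}\label{eq:pack}
\ln M\le Cd\ln^2(e+m/d).
\end{equation}
Consider the $17$ thresholds $\theta\in(t/4)\mathbb Z\cap[-2t,2t]$. For each one, turn $u\in U$ into a partial sign vector. Its $i$-th entry is $+$ if $u_i\ge\theta+t/4$, is $-$ if $u_i\le\theta-t/4$, and is undefined otherwise. Any two of the $M$ members have opposite signs at some coordinate for some $\theta$. It therefore suffices, for each $\theta$, to extend all the partial vectors to total ones using at most $\exp(Cd\ln^2(e+m/d))$ different extensions.

We use the halving argument of \cite{AHHM}. Given a partial vector, scan the coordinates in order, while maintaining a family that contains this vector. Initially it is the family of all the partial vectors. At each coordinate, consider the two subfamilies with sign $+$ and sign $-$ there. Guess the sign whose subfamily shatters more sets, breaking ties by $+$. If the given vector has the opposite sign, record the coordinate and pass to the subfamily with that opposite sign.

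The numbers of sets shattered by the two subfamilies add up to at most the number shattered by the family. So each record at least halves this number. It starts at no more than $\binom m{\le d}$ and stays positive, because of the empty set. Hence there are at most $\kappa=d\log_2(e+em/d)$ records. The set of records determines all the guesses, and thus a total extension. There are at most $\binom m{\le\kappa}$ such sets, which proves \eqref{eq:pack}.

\paragraph{Step 2: covering outside $k$ coordinates.}
For real $k>0$, take a maximal $U'\subset U$ in which any two members differ by more than $t$ in more than $k$ coordinates. Every member of $U$ is then within $t$ of some member of $U'$, outside at most $k$ coordinates.

Suppose $M=|U'|\ge2$, and draw $m=\lceil2(n/k)\ln M\rceil$ independent uniform coordinates. A given pair fails to be more than $t$ apart on them with probability at most $M^{-2}$. So some draw separates all pairs. By \eqref{eq:pack}, the number $y=(\ln M)/d$ satisfies $y\le C\ln^2(e+1+2yn/k)$. Therefore
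\begin{equation}\label{eq:cover}
\ln|U'|\le Cd(t/4)\ln^2(e+n/k).
\end{equation}

\paragraph{Step 3: chaining.}
Let $t_l=2^ls$ and $k_l=8^{-l}s^{-2-p}$. Let $l_0\ge0$ be the least index with $t_{l_0}\ge1/2$. Given $f\in\F$, start from $g=0$. For $l=l_0,\dots,0$, apply Step 2 with $t=t_l$ and $k=k_l$, and add to $g$ the member of $U'$ that approximates $\clip_{2t_l}(f-g)$.

A coordinate that has not yet been exceptional has error at most $2t_l$ before step $l$. If it is not exceptional at that step, its error becomes at most $t_l$. If it is first exceptional at step $l$, it moves by at most $4t_l$ from then on, so its final error is at most $6t_l$. Clip the final $g$ to $[-1,1]^n$, which does not increase any error. Then
\[
\sum_i(|f(x_i)-g_i|-s)_+^2\le\sum_l36\,t_l^2k_l\le72\,s^{-p}.
\]
By \eqref{eq:cover}, the logarithm of the number of possible final vectors is at most
\[
C\sum_l(2^ls)^{-p}\ln^2\big(e+8^lns^{2+p}\big)\lesssim s^{-p}\ln^2(e\,ns^{2+p}).
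\]
These two bounds prove the lemma. \qed

\end{document}
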